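\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pii}{\Pi_{\ge2}}

\begin{document}
\title[A Breuer--Major theorem for excursion set components]{A Breuer--Major theorem for the number of excursion set components of Gaussian fields}
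\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a central limit theorem for the number of excursion or level set components of a smooth stationary Gaussian field on $\R^d$ in a large box. It holds in every dimension $d\ge2$ and at every level, critical or not, if the covariance kernel lies in $L^p$ for some $p<2$ and a mild spectral condition is met. Earlier results required integrable correlations. We complement the theorem in two ways: (1) we show that the variance is at least of volume order, which answers a question of Beliaev, McAuley and Muirhead, and (2) we show that the exponent $2$ cannot be increased, since for every $\beta<d/2$ there is a field with correlations of order $|x|^{-\beta}$ whose nodal count has a Rosenblatt limit.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a smooth centred stationary Gaussian field on $\R^d$, $d\ge2$, with covariance kernel $K(x)=\E[f(0)f(x)]$. Given a level $\ell\in\R$ and a box $B$ (a product of compact intervals), write $N_{\rm ES}(B)$ and $N_{\rm LS}(B)$ for the number of components of $\{f\ge\ell\}$ and of $\{f=\ell\}$ that lie in the interior of $B$. Either variable is called the \emph{component count}, and $N_{\rm LS}$ at level $0$ is called the \emph{nodal count}. We set $\Lambda_R=[0,R]^d$ and $N_\star(R)=N_\star(\Lambda_R)$ for $\star\in\{{\rm ES},{\rm LS}\}$.

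Nazarov and Sodin \cite{ns16} showed that the component count obeys a law of large numbers, governed by the density
\[ \mu(\ell)=\mu_\star(\ell)=\lim_{R\to\infty}R^{-d}\,\E[N_\star(R)]. \]
The fluctuations are more delicate. For local statistics $\int_{\Lambda_R}\phi(f(x))\,dx$ there is a classical answer. If $\phi$ is even, a central limit theorem (CLT) holds whenever $K\in L^2$ \cite{bm83}, whereas the limit is typically non-Gaussian if $K(x)\sim|x|^{-\beta}$ with $\beta<d/2$ \cite{taq75,dm79}. The component count is not local, since whether two points share a component can be decided arbitrarily far from them. Percolation estimates that would control this effect are unavailable for most fields, particularly at the critical level.

In this paper we show, without any percolation hypothesis, that square-integrability is also the threshold for the component count. We prove a CLT when $K\in L^p$ for some $p<2$ (Theorem~\ref{t:clt}), and show that this statement is false for every $p>2$ (Theorem~\ref{t:sharp}). Along the way we obtain a general volume-order lower bound on the variance (Theorem~\ref{t:lb}) and a second-order expansion for regularly varying correlations of any index (Theorem~\ref{t:exp}).

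\subsection{A central limit theorem for component counts}

We work under the following condition.

\begin{assumption}[General conditions]\label{a:gen}
We have $K(x)=\int e^{\mathrm{i}\xi\cdot x}\rho(\xi)\,d\xi$, where the spectral density $\rho\not\equiv0$ satisfies:
\begin{enumerate}
\item $\rho$ is continuous as a map from $\R^d$ to $[0,\infty]$;
\item for every $n$, $\rho(\xi)=O(|\xi|^{-n})$ as $|\xi|\to\infty$.
\end{enumerate}
\end{assumption}

The first item allows $\rho$ to be infinite, for example at points or along spheres, and the second makes $f$ infinitely differentiable. We assume neither isotropy nor positivity of $K$.

\begin{theorem}[Central limit theorem]\label{t:clt}
Suppose that Assumption~\ref{a:gen} holds and that $K\in L^p(\R^d)$ for some $p<2$. Then for every $\ell\in\R$ and $\star\in\{{\rm ES},{\rm LS}\}$, as $R\to\infty$,
\[ \frac{N_\star(R)-\E[N_\star(R)]}{\sqrt{\Var[N_\star(R)]}}\ \Longrightarrow\ \mathcal N(0,1). \]
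For the nodal count, moreover, $\Var[N_{\rm LS}(R)]\sim\sigma^2R^d$ with $\sigma^2\in(0,\infty)$.
\end{theorem}

Examples include the Cauchy kernels $(1+|x|^2)^{-\beta/2}$ with $\beta>d/2$, and oscillating kernels such as $J_0(|x|)(1+|x|^2)^{-\gamma/2}$ in the plane with $\gamma>1/2$.

\subsection{Variance asymptotics and optimality}

\subsubsection{Previous results and open questions}
For $K\in L^1$, Beliaev, McAuley and Muirhead \cite{bmm} used a covariance formula to prove that $R^{-d}\Var[N_\star(R)]$ has a limit $\sigma^2\ge0$, and asked whether $\sigma^2$ is always positive \cite[Question~1]{bmm}. Their positivity results \cite{bmm22,bmm24} need further hypotheses, among them $\int K>0$. A CLT was first proved under fast polynomial decay of $K$ \cite{bmm24} (see also \cite{hlr24}). McAuley \cite{mca26} recently obtained one, with a possibly degenerate limit, when $\sup_{|y-x|\le1}|K(y)|$ is integrable in $x$.

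If $K(x)\sim|x|^{-\beta}L(|x|)$ with $\beta\in(0,d)$ and $L$ slowly varying, then the variance is $O(R^{2d-\beta}L(R))$ \cite{bmm}. A matching lower bound is known for planar fields at levels where $\mu'\ne0$ \cite{bmm22}, and $\mu$ is known to be continuously differentiable for certain planar fields \cite{bmm20}. The limit law in this regime, and the behaviour at the `anomalous' levels where $\mu'=0$, were left open in \cite[Section~1.2.1]{bmm}.

The closest work to ours is that of McAuley and Muirhead \cite{mm25} on the Gaussian free field on $\Z^d$. They proved limit theorems for the cluster count and expressed the leading chaos coefficients as derivatives of $\mu$. Their argument needs super-polynomial decay of truncated connection probabilities. It therefore excludes the critical level, and does not apply to fields for which such decay is unknown. They also asked whether the non-Gaussian alternative in their theorem occurs at any level.

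\subsubsection{A general lower bound}
Our second result makes Theorem~\ref{t:clt} non-degenerate. It does not need Assumption~\ref{a:gen}.

\begin{theorem}[Volume-order lower bound]\label{t:lb}
Suppose that $f$ is $C^3$-smooth and that its spectral measure dominates a positive multiple of Lebesgue measure on some non-empty open set. Then for every $\ell\in\R$ and $\star\in\{{\rm ES},{\rm LS}\}$,
\[ \liminf_{R\to\infty}R^{-d}\,\Var[N_\star(R)]>0. \]
\end{theorem}

A non-zero integrable kernel has a continuous spectral density, so this answers \cite[Question~1]{bmm} affirmatively for all $d\ge2$.

\subsubsection{Regularly varying correlations}

\begin{assumption}[Regular variation]\label{a:rv}
Assumption~\ref{a:gen} holds and $\rho$ is finite away from the origin. For some $\beta\in(0,d)$ and some slowly varying $L$, we have $K(x)\sim|x|^{-\beta}L(|x|)$ as $|x|\to\infty$ and $\rho(\xi)=|\xi|^{\beta-d+o(1)}$ as $\xi\to0$.
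\end{assumption}

This holds for all Cauchy kernels with $\beta<d$. Put $V_R=\iint_{\Lambda_R\times\Lambda_R}K(x-y)^2\,dx\,dy$.

\begin{theorem}[Second-order expansion]\label{t:exp}
Suppose that Assumption~\ref{a:rv} holds and let $\star\in\{{\rm ES},{\rm LS}\}$. Then $\mu\in C^2(\R)$, and for every $\ell\in\R$,
\[ N_\star(R)-\E[N_\star(R)]=-\mu'(\ell)\int_{\Lambda_R}f+\frac{\mu''(\ell)}2\int_{\Lambda_R}\big(f^2-K(0)\big)+\Xi_R+\Xi'_R . \]
Here $\Xi_R$ is a centred Gaussian variable, equal to zero for the nodal count, and
\[ \E[\Xi_R^2]\le O(R^d)+R^{2d-\beta-1+o(1)},\qquad \E[(\Xi'_R)^2]=O(R^d)+o(V_R). \]
\end{theorem}

For $\beta<d/2$, define the Rosenblatt variable $\mathcal R_\beta=\sum_i\lambda_i(\zeta_i^2-1)$, where the $\zeta_i$ are independent standard Gaussians and the $\lambda_i$ are the eigenvalues of the kernel $|x-y|^{-\beta}$ on $L^2(\Lambda_1)$. Its fourth cumulant is positive, so it is not Gaussian.

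\begin{corollary}\label{c:rv}
Suppose that Assumption~\ref{a:rv} holds.
\begin{enumerate}
\item If $\mu'(\ell)\ne0$, then $N_\star(R)$ satisfies the CLT and
\[ \Var[N_\star(R)]\sim\mu'(\ell)^2R^{2d-\beta}L(R)\iint_{\Lambda_1\times\Lambda_1}|x-y|^{-\beta}\,dx\,dy. \]
\item Let $\beta<d/2$. For the nodal count, and also at every level with $\mu'(\ell)=0$ if $\beta<1$,
\[ \frac{N_\star(R)-\E[N_\star(R)]}{R^{d-\beta}L(R)}\ \Longrightarrow\ \frac{\mu''(\ell)}2\,\mathcal R_\beta, \]
and the variances converge as well.
\end{enumerate}
\end{corollary}

\subsubsection{Failure of the central limit theorem}
No formula for $\mu$ is known, so it is not evident that the last limit is ever non-zero. We show that this happens for every index below the threshold.

\begin{theorem}[Optimality]\label{t:sharp}
For every $d\ge2$ and $\beta\in(0,d/2)$ there exist $A,T\ge1$ such that the field with kernel
\[ K(x)=(1+|x|^2)^{-\beta/2}+A^2(1+|x|^2/T^2)^{-\beta/2} \]
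has $\mu_{\rm LS}''(0)<0$, and hence its nodal count has a non-Gaussian limit. In particular the conclusion of Theorem~\ref{t:clt} does not follow from Assumption~\ref{a:gen} and $K\in L^p$ for any $p>2$.
\end{theorem}

\begin{remark}
We do not settle the endpoint $p=2$ in general (but see Remark~\ref{r:l2}). Nor do we identify the limit law when $\beta<d/2$ and $\mu'(\ell)=\mu''(\ell)=0$. Monochromatic random waves have no spectral density and are not covered.
\end{remark}

\subsection{Outline of the paper}
We split $f=g+v$, where $g$ has a bounded spectral density and $v$ carries the singularities of $\rho$. In Section~\ref{s:main} we deduce the limit theorems from three auxiliary propositions about this splitting.

Section~\ref{s:piv} shows that the count is asymptotically Gaussian given $v$. For this we combine the pivotal measures of \cite{bmr20,bmm} with the Malliavin--Stein method \cite{np12}. That section also proves Theorem~\ref{t:lb}, using a Cameron--Martin shift as in \cite{bmm22,bmm24}, but one that oscillates.

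The main work, in Section~\ref{s:expl}, is to bound the Hessian of $\E[N_\star(R)\,|\,v]$. We adapt the cluster exploration of Aizenman, Kesten and Newman \cite{akn87} (see also \cite{ggr88,cer15}), who used it to study derivatives of the cluster density in Bernoulli percolation. Here it bounds the Hessian as a quadratic form, in all directions at once, with only a logarithmic loss. For regularly varying fields we remove this loss by showing that large components keep apart. The appendix contains moment and stability estimates.

\section{Proof of the limit theorems}\label{s:main}

From now on $\ell$ and $\star$ are fixed. For a function $\varphi$, we let $\cE(\varphi)$ denote $\{\varphi\ge\ell\}$ or $\{\varphi=\ell\}$ according to $\star$, and $N(B,\varphi)$ its component count. We abbreviate $\Lambda=\Lambda_R$ and $N=N(\Lambda,f)$. Constants $c,C>0$ never depend on $R\ge1$, and $\|\cdot\|_n$ is the norm of $L^n(\P)$.

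\subsection{Gaussian preliminaries}
We refer to \cite{jan97,np12} for the facts in this paragraph. The Cameron--Martin space $H_u$ of a field $u$ with spectral density $\rho_u$ has squared norm $c_d\int|\hat h|^2/\rho_u$. For $h\in H_u$, the law of $u+h$ has density $\exp(S(h)-\|h\|_{H_u}^2/2)$ with respect to that of $u$, where $S$ is a linear isometry into the first Wiener chaos. Let $\Pi_1$ be the projection onto the first chaos, and $\Pii$ the projection onto the sum of the higher ones. Both commute with conditioning on any of the underlying Gaussian fields. If $D$ is the Malliavin derivative, then
\begin{equation}\label{e:poinc}
\Var[\Phi]\le\E\|D\Phi\|^2,\qquad \|\Pii\Phi\|_2^2\le\E\|D^2\Phi\|_{\rm HS}^2 .
\end{equation}

For a finite signed measure $\nu$ put $[\nu]^2=\sum_U|\nu|(U)^2$, the sum being over the closed unit cubes of the integer grid. The Fourier transform of $(1+|\xi|^2)^{-d}$ is bounded and decays exponentially, so
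\begin{equation}\label{e:cube}
\int|\hat\nu(\xi)|^2(1+|\xi|^2)^{-d}\,d\xi\le C[\nu]^2 .
\end{equation}

For $M\ge1$ write $f=g_M+v_M$, where the summands are independent and have spectral densities $\min\{\rho,M\}$ and $(\rho-M)_+$. We construct all these fields from one white noise on the region under the graph of $\rho$, so that $M\mapsto v_M$ has independent increments. If $X$ is a functional of $f$ and of variables independent of $(v_M)_M$, then $\E[X\,|\,v_M]$ is a reverse martingale in $M$ whose tail $\sigma$-algebra is trivial.

\subsection{Auxiliary results}

\begin{proposition}[Conditional CLT]\label{p:cond}
Suppose that Assumption~\ref{a:gen} holds, fix $M\ge1$, and let $G=N-\E[N\,|\,v_M]$. There exists $\sigma_M\in[0,\infty)$ such that, as $R\to\infty$, $R^{-d}\E[G^2]\to\sigma_M^2$ and
\[ \E\Big|\E\big[e^{\mathrm i\theta R^{-d/2}G}\,\big|\,v_M\big]-e^{-\theta^2\sigma_M^2/2}\Big|\to0 \]
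locally uniformly in $\theta\in\R$.
\end{proposition}

\begin{proposition}[The non-linear part]\label{p:quad}
Suppose that Assumption~\ref{a:gen} holds.
\begin{enumerate}
\item If $K\in L^p$ for some $p<2$, then
\[ \lim_{M\to\infty}\limsup_{R\to\infty}R^{-d}\big\|\Pii\E[N\,|\,v_M]\big\|_2^2=0 . \]
\item If Assumption~\ref{a:rv} holds, then $\mu\in C^2(\R)$ and
\[ \lim_{M\to\infty}\limsup_{R\to\infty}V_R^{-1}\Big\|\Pii\Big(\E[N\,|\,v_M]-\frac{\mu''(\ell)}2\int_\Lambda v_M^2\Big)\Big\|_2^2=0 . \]
\end{enumerate}
\end{proposition}

\begin{proposition}[The linear part]\label{p:lin}
Under Assumption~\ref{a:rv},
\[ \Big\|\Pi_1N+\mu'(\ell)\int_\Lambda f\Big\|_2^2\le CR^d+R^{2d-\beta-1+o(1)}. \]
\end{proposition}

\subsection{Proof of the central limit theorem}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Let $s_R^2=\Var[N]$. By Theorem~\ref{t:lb}, $s_R^2\ge cR^d$ for large $R$. For fixed $M$ we have the orthogonal decomposition
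\[ N-\E[N]=G+G'+G'',\qquad G'=\Pi_1\E[N\,|\,v_M],\quad G''=\Pii\E[N\,|\,v_M]. \]
Since $G'$ is Gaussian and determined by $v_M$, Proposition~\ref{p:cond} gives
\[ \E\big[e^{\mathrm i\theta(G+G')/s_R}\big]=\exp\Big(-\frac{\theta^2}2\Big(1-\frac{\|G''\|_2^2}{s_R^2}\Big)\Big)+o(1). \]
By Proposition~\ref{p:quad}(1), $\limsup_R\|G''\|_2/s_R\to0$ as $M\to\infty$, and the CLT follows.

The nodal count is an even function of $f$, so in that case $G'=0$. All limit points of $s_R^2/R^d$ then lie between $\sigma_M^2$ and $\sigma_M^2+\limsup_RR^{-d}\|G''\|_2^2$. Hence there is a finite limit, and it is positive by Theorem~\ref{t:lb}.
\end{proof}

\begin{remark}\label{r:l2}
If Assumption~\ref{a:rv} holds and $K\in L^2$, then $V_R=O(R^d)$ and $\Var[\int_\Lambda v_M^2]\le CR^d\int_{\{\rho>M\}}\rho^2$. The second part of Proposition~\ref{p:quad} then implies the conclusion of the first. So for regularly varying fields Theorem~\ref{t:clt} also holds with $p=2$.
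\end{remark}

\subsection{Regularly varying fields}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Define $\Xi_R=\Pi_1N+\mu'(\ell)\int_\Lambda f$ and $\Xi'_R=\Pii\big(N-\frac12\mu''(\ell)\int_\Lambda f^2\big)$. The bound on $\Xi_R$ is Proposition~\ref{p:lin}. For the nodal count, symmetry gives $\Pi_1N=0$ and $\mu'(0)=0$.

For fixed $M$, the fields $g_M^2-\E[g_M^2]$ and $g_Mv_M$ have bounded spectral densities, so their integrals over $\Lambda$ have variance $O(R^d)$. Together with Proposition~\ref{p:cond}, this shows that $\|\Xi'_R-\E[\Xi'_R\,|\,v_M]\|_2^2\le C_MR^d$. The variable $\E[\Xi'_R\,|\,v_M]$ is the one in Proposition~\ref{p:quad}(2). The claim follows, because $V_R/R^d$ either is bounded or tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rv}]
By regular variation, $K(R(x-y))/(R^{-\beta}L(R))$ converges to $|x-y|^{-\beta}$ in $L^1(\Lambda_1\times\Lambda_1)$, and also in $L^2$ if $\beta<d/2$. In case (1) this gives the variance of the Gaussian term $\int_\Lambda f$, and the other terms in Theorem~\ref{t:exp} are smaller by a power of $R$.

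In case (2), both remainders are $o(R^{d-\beta}L(R))$ in $L^2$. By the Karhunen--Lo\`eve expansion, $\int_\Lambda(f^2-K(0))/(R^{d-\beta}L(R))$ has the law of the double Wiener integral of the rescaled kernel. It therefore converges to $\mathcal R_\beta$, together with its variance.
\end{proof}

\section{Analysis of the pivotal measure}\label{s:piv}

In this section we prove Proposition~\ref{p:cond} and Theorem~\ref{t:lb}.

\subsection{A derivative formula}
The \emph{strata} of a box $B$ are the relative interiors of its faces of all dimensions. A point $x$ of a stratum $F$ is a \emph{critical point of $\varphi$ at level $\ell$} if $\varphi(x)=\ell$ and $\nabla_F\varphi(x)=0$. It is \emph{non-degenerate} if $\det\nabla_F^2\varphi(x)\ne0$ and $\nabla_{F'}\varphi(x)\ne0$ for every other stratum $F'$ whose closure contains $x$. An empty determinant equals $1$. We use the following facts about $C^2$ functions from stratified Morse theory \cite[Lemmas 2, 3 and 12]{bmm}.
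\begin{enumerate}
\item[(T1)] If no convex combination of $\varphi_0$ and $\varphi_1$ has a critical point at level $\ell$ in $B$, then a stratum-preserving isotopy of $B$ carries $\cE(\varphi_0)\cap B$ to $\cE(\varphi_1)\cap B$.
\item[(T2)] Suppose that $x$ is the only critical point of $\varphi$ at level $\ell$ in $B$, and is non-degenerate. Then there is $\Delta_B(x,\varphi)\in\{-1,0,1\}$ such that $N(B,\varphi+\delta h)-N(B,\varphi-\delta h)=\Delta_B(x,\varphi)$ whenever $h(x)>0$ and $\delta>0$ is small enough.
\item[(T3)] For such an $x$ in the interior of $B$, the number $\Delta_B(x,\varphi)$ takes a value $\Delta(x,\varphi)$ independent of $B$ once $B$ contains a large enough ball about $x$.
\end{enumerate}
In \cite{bmm}, (T2) is stated for $h$ supported near $x$, and the general case follows from (T1).

Let $g$ be a $C^3$-smooth centred stationary Gaussian field whose spectral support contains an open set. Distinct partial derivatives of $g$ at finitely many points then form a non-degenerate vector \cite[Lemma~13]{bmm}. Given a deterministic $\varphi\in C^3$, put $\zeta=\varphi+g$. For $x$ in the stratum $F$, let $\pi(x)$ be the density of $(\zeta(x),\nabla_F\zeta(x))$ at $(\ell,0)$, and define
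\[ I_B(x)=\pi(x)\,\E\big[\Delta_B(x,\zeta)\,|\det\nabla_F^2\zeta(x)|\ \big|\ \zeta(x)=\ell,\ \nabla_F\zeta(x)=0\big]. \]
By Bulinskaya's lemma, (T2) applies almost surely under this conditioning. The \emph{pivotal measure} $\nu_\varphi$ is the signed measure on $B$ that has density $I_B$ with respect to Lebesgue measure on each stratum.

Let $I^*(x)\ge|I_B(x)|$ be the same expression without the factor $\Delta_B$. To bound it, let $(X,Y)$ be a centred Gaussian vector such that $X$ has a density $\pi_X$. Then
\begin{equation}\label{e:reg}
\pi_X(z)\,\E\big[|Y|^n\,\big|\,X=z\big]\le C_n(\det\Cov X)^{-1/2}\|Y\|_2^n\qquad\text{for all }z.
\end{equation}
Indeed, conditioning reduces variances, and the conditional mean has length at most $\|Y\|_2|(\Cov X)^{-1/2}z|$, whose powers are absorbed by the exponential factor in $\pi_X$. In particular
\begin{equation}\label{e:istar}
I^*(x)\le C(1+|\nabla^2\varphi(x)|)^d .
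\end{equation}

\begin{lemma}\label{l:russo}
For $\varphi,h\in C^3$,
\[ \E[N(B,\varphi+h+g)]-\E[N(B,\varphi+g)]=\int_0^1\int_Bh\,d\nu_{\varphi+sh}\,ds . \]
\end{lemma}

\begin{proof}
Let $\zeta_s=\varphi+sh+g$. For each stratum $F$, consider the zeros of the map $(x,s)\mapsto(\zeta_s(x)-\ell,\nabla_F\zeta_s(x))$ on $\overline F\times[0,1]$. Almost surely they are non-degenerate and avoid the boundary of this set, so they are finite in number \cite[Propositions 6.5 and 6.11]{aw09}. Moreover no two zeros, on the same or different strata, share a value of $s$, since this would solve a non-degenerate Gaussian system with more equations than unknowns.

The Jacobian at a zero has modulus $|h(x)|\,|\det\nabla_F^2\zeta_s(x)|$. By (T1) and (T2), $N(B,\zeta_1)-N(B,\zeta_0)$ is the sum of $\mathrm{sgn}(h(x))\Delta_B(x,\zeta_s)$ over all zeros. We conclude by the weighted Kac--Rice formula \cite[Theorem~6.4]{aw09}, which extends to bounded measurable weights by a monotone class argument.
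\end{proof}

\subsection{Proof of the conditional central limit theorem}\label{ss:cond}
Fix $M$, write $g=g_M$ and $v=v_M$, and let $g',g''$ be independent copies of $g$. For $t\in[0,1)$ put $\tau=\sqrt{1-t^2}$. Let $\nu_t$ be the pivotal measure on $\Lambda$ for the function $\varphi=v+tg$ and the noise $\tau g'$. It is a random measure determined by $(g,v)$. Let $I_t(x)$, $x\in\R^d$, be its interior density with $\Delta$ in place of $\Delta_\Lambda$. This is a stationary functional of $(g,v)$, and by \eqref{e:istar} it has all moments.

\begin{lemma}\label{l:int}
We have $\E[\nu_t]^2\le CR^d\tau^{-1}\log(2/\tau)$. For fixed $t$, moreover, $\E[\nu_t-I_t\ind_\Lambda dx]^2=o(R^d)$.
\end{lemma}

\begin{proof}
The first claim is a variant of \cite[Proposition~2]{bmm}, and we argue similarly. Let $\zeta'=v+tg+\tau g'$ and $\zeta''=v+tg+\tau g''$, which are independent given $(g,v)$. Take $x,y$ in a stratum $F$ of dimension $j$, with $|x-y|$ less than a small constant $c_0$. Put $X=(\zeta'(x),\nabla_F\zeta'(x))$ and $X'=\nabla_F\zeta''(y)$. Then $\E[I^*(x)I^*(y)]$ is a two-point Kac--Rice intensity for $(\zeta',\zeta'')$, so \eqref{e:reg} gives
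\[ \E[I^*(x)I^*(y)]\le C\big(\det\Cov X\cdot\det\Cov[X'\,|\,X]\cdot\Var[\zeta''(y)\,|\,X,X']\big)^{-1/2}. \]
The first factor is a positive constant. By conditioning on everything except $g''$, we see that the third is at least $c\tau^2$, and so is every eigenvalue of $\Cov[X'\,|\,X]$.

These eigenvalues are also at least $c|x-y|^2$. To see this, let $e$ be a unit vector and $\lambda$ any linear functional of the value and gradient at $x$. Then
\begin{align*}
\Var[\partial_e\zeta''(y)-\lambda(\zeta')]&\ge t^2\Var[\partial_eg(y)-\lambda(g)]+\tau^2\big(\Var[\partial_eg(y)]+\Var[\lambda(g)]\big)\\
&\ge\tfrac12\Var[\partial_eg(y)-\lambda(g)]\ge c|x-y|^2,
\end{align*}
by Taylor's theorem and the non-degeneracy of $(g,\nabla g,\nabla^2g)$. Hence
\[ \E[I^*(x)I^*(y)]\le C\tau^{-1}\max\{\tau,|x-y|\}^{-j}, \]
whose integral over $y$ is at most $C\tau^{-1}\log(2/\tau)$. Cutting the strata into $O(R^d)$ pieces of diameter less than $c_0$ proves the first claim.

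For fixed $t$, the boundary strata contribute $O(R^{d-1})$ to the second quantity. For an interior point $x$ at distance more than $s$ from $\partial\Lambda$, the two densities differ by at most twice the part of $I^*(x)$ on which the radius in (T3) exceeds $s$. This bound is stationary in $x$, and tends to zero in $L^2$ as $s\to\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cond}]
Let $K_g$ be the kernel of $g$, and put $\langle\nu,\nu'\rangle=\iint K_g(x-y)\,d\nu(x)\,d\nu'(y)$. By \eqref{e:cube}, $\langle\nu,\nu\rangle\le C[\nu]^2$. Conditionally on $v$, let $G=\sum_{n\ge1}G^{(n)}$ be the chaos expansion in $g$. By Mehler's formula,
\[ G_t:=\sum_nt^nG^{(n)}=\E[N(\Lambda,v+tg+\tau g')\,|\,g,v]-\E[N\,|\,v]. \]
Lemma~\ref{l:russo} shows that $G_t$ is absolutely continuous along each $h\in H_g$, with derivative $t\int h\,d\nu_t$. So its Malliavin derivative in $g$ is $tK_g*\nu_t$, which is square-integrable by Lemma~\ref{l:int} (see \cite[Chapter~15]{jan97}). Therefore $\sum_nnt^{2n}\|G^{(n)}\|_2^2=t^2\E\langle\nu_t,\nu_t\rangle$, and for $T<1$,
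\begin{equation}\label{e:tail}
\|G-G_T\|_2^2\le\sum_n(1-T^{2n})\|G^{(n)}\|_2^2=\int_T^12t\,\E\langle\nu_t,\nu_t\rangle\,dt\le CR^d(1-T)^{1/3}.
\end{equation}

It thus suffices to treat $G_T$ for fixed $T$. The derivative of $\sum_nT^nG^{(n)}/n$ is $\int_0^TK_g*\nu_t\,dt$, so Gaussian integration by parts gives
\[ \E[G_Te^{\mathrm i\theta G_T}\,|\,v]=\mathrm i\theta\,\E[\Gamma e^{\mathrm i\theta G_T}\,|\,v],\qquad\Gamma=T\int_0^T\langle\nu_T,\nu_t\rangle\,dt, \]
and $\E[\Gamma]=\E[G_T^2]$. This is a differential equation for the conditional characteristic function. Solving it shows that, for any constant $s$,
\[ \big|\E[e^{\mathrm i\theta R^{-d/2}G_T}\,|\,v]-e^{-\theta^2s^2/2}\big|\le\theta^2\,\E\big[|R^{-d}\Gamma-s^2|\,\big|\,v\big]. \]

It remains to prove that $R^{-d}\Gamma$ converges in $L^1$ to a constant. By Lemma~\ref{l:int} and dominated convergence, it is enough to do so for $R^{-d}\langle I_T\ind_\Lambda,I_t\ind_\Lambda\rangle$ with $t$ fixed. The density $\min\{\rho,M\}$ is continuous and vanishes at infinity, so it is a uniform limit of Fourier transforms of kernels $\kappa\in C_c(\R^d)$. By Plancherel's theorem we may replace $K_g$ by such a kernel, with an $L^1$ error that is small uniformly in $R$. What is left is, up to $o(1)$, the average over $\Lambda$ of the stationary field $I_T\cdot(\kappa*I_t)$. Since $(g,v)$ is mixing, the ergodic theorem completes the proof.
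\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{t:lb}]
The idea is to erase the components in a large cube by adding a strong plane wave.

For some $\xi_0\ne0$, the field $f$ has an independent summand $u$ whose spectral density is constant on two small balls about $\pm\xi_0$ and zero elsewhere. The inner product of $H_u$ is a multiple of that of $L^2$. Let $\phi$ be a real Schwartz function with $\int\phi=1$ and with $\hat\phi$ supported close enough to $0$. For $A\ge1$ and a large integer $T$, define
\[ h(x)=A\cos(\xi_0\cdot x)\,(\phi*\ind_{\Lambda_T})(x)\in H_u,\qquad h'(x)=A\cos(\xi_0\cdot x)\,\chi(x). \]
Here $\chi$ is smooth, is supported in the interior of $\Lambda_T$, equals $1$ at the points of $\Lambda_T$ at distance at least $1$ from $\partial\Lambda_T$, and has derivatives bounded independently of $T$.

Let $B\supset\Lambda_T$ be a box. The function $h-h'$ decays rapidly with the distance from $\partial\Lambda_T$. So Lemma~\ref{l:russo} and \eqref{e:istar}, applied with $g=f$, give
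\[ \big|\E[N(B,f+h)]-\E[N(B,f+h')]\big|\le C_AT^{d-1}. \]
Adding $h'$ does not affect components disjoint from $\Lambda_T$. Hence, if $Y$ is the number of components of $\cE(f)\cap\partial\Lambda_T$,
\[ N(B,f+h')-N(B,f)\le N(\Lambda_T,f+h')-N(\Lambda_T,f)+Y. \]

We estimate the means of the three terms on the right. Fix a unit vector $e\perp\xi_0$, and let $\zeta=f+h'$. At a point where $x\cdot e$ is maximal on a compact component of $\cE(\zeta)$, the vector $(\zeta(x)-\ell,\nabla_{e^\perp}\zeta(x))\in\R^d$ vanishes. This vector has a fixed non-degenerate covariance. Where $\chi\equiv1$, its mean has length at least $cA-|\ell|$, because $\xi_0\in e^\perp$. The Kac--Rice formula therefore gives
\[ \E[N(\Lambda_T,f+h')]\le CA^de^{-cA^2}T^d+C_AT^{d-1}. \]
Counting extreme points in the same way on each face of $\Lambda_T$ gives $\E[Y]\le CT^{d-1}$. Finally, the law of $f$ has full support in $C(\Lambda_1)$, since its spectral support contains an open set. So with positive probability $f<\ell$ on $\partial\Lambda_1$ and $f>\ell$ at the centre, and thus $\E[N(\Lambda_T,f)]\ge cT^d$.

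Fixing $A$ and then $T$ large, we obtain
\[ \E[N(B,f+h)]-\E[N(B,f)]\le-1\qquad\text{for every box }B\supset\Lambda_T. \]
Now let $h_y=h(\cdot-y)$ and $X=\sum_y\exp(S(h_y)-\|h\|_{H_u}^2/2)$, the sum being over $y\in\Z^d$ with $y+\Lambda_T\subset\Lambda$. By stationarity, $\Cov[N,X]\le-(R-T)^d$ for $R\ge T$. Also
\[ \Var[X]=\sum_{y,y'}\big(e^{\langle h_y,h_{y'}\rangle_{H_u}}-1\big)\le CR^d, \]
because $h$ is a Schwartz function. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Exploration arguments}\label{s:expl}

In this section we prove Propositions~\ref{p:quad} and~\ref{p:lin} and Theorem~\ref{t:sharp}. Assumption~\ref{a:gen} is in force. If $\rho$ is bounded then $v_M=0$ for large $M$ and there is nothing to prove, so we suppose that the compact set $\{\rho=\infty\}$ is non-empty. It lies in the bounded open set $O=\{\rho>1\}$.

Under Assumption~\ref{a:rv} we put $\alpha=(d-\beta)/2$ and $\eps=\alpha/(6d)$. Otherwise we put $\eps=1/12$. We use the scales
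\[ r_k=2^{2^k},\qquad w_k=(\log r_k)^{1+\eps},\qquad k\ge k_0, \]
with $k_0$ large, and write $r,w$ when $k$ is understood. Unless indicated, constants are independent of $k$ and locally uniform in $\ell$. The notation $O(r^{-\infty})$ means $O(r^{-n})$ for every $n$.

\subsection{Finite-range noise}
An analytic field has no summand with a finite range of dependence. We create one by adding a very small independent field.

Choose an even smooth $\psi\ge0$, supported in the open unit ball, with $\psi(0)=1$ and $|\hat\psi(\xi)|\le C\exp(-|\xi|^{1-\eps/2})$; a Gevrey bump function will do. Choose an even real $q_\infty$ with $\hat q_\infty\in C_c^\infty(O)$, $0\le\hat q_\infty\le1/2$, and $\hat q_\infty>0$ on $\{\rho=\infty\}$. Under Assumption~\ref{a:rv} this last set is $\{0\}$, and we also require $q_\infty\ge0$. Fix $M_0\ge1$ such that $\hat q_\infty>0$ on the compact set $\{\rho\ge M_0\}$. Define
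\[ q_k=q_\infty\,\psi(\cdot/w_k),\qquad q'_k=c_1w_k^{\alpha/2-d}\,\psi(\cdot/w_k), \]
where $c_1>0$ is small under Assumption~\ref{a:rv}, and $c_1=0$ otherwise.

Since $\hat q_k\to\hat q_\infty$ uniformly, we have $|\hat q_k|\le1$ everywhere and $\hat q_k\ge c$ on $\{\rho\ge M_0\}$. Under Assumption~\ref{a:rv}, we have $\rho(\xi)\ge c|\xi|^{-\alpha}$ on $O$, and $\{\rho\ge w^d\}$ lies in a ball of radius $o(1/w)$ about $0$. Hence $|\hat q'_k|^2\le\min\{\rho,w^d\}$ on $O$, and $\hat q'_k\ge cw^{\alpha/2}$ on $\{\rho\ge w^d\}$.

Let $e_k$ be independent Gaussian fields with spectral densities $(|\hat q_k|^2+|\hat q'_k|^2)\ind_{\R^d\setminus O}$, and set
\[ f_k=f+\sum_{j\ge k}e_j . \]
The density of $e_k$ is at most $C\exp(-c(w(1+|\xi|))^{1-\eps/2})$. Since $(1+\eps)(1-\eps/2)>1$, each of its moments is $O(r_k^{-\infty})$. By Lemma~\ref{l:mom}, the number of components of $\cE(f_k)\cap U$ has bounded moments for boxes $U$ with sides at most $1$, and
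\begin{equation}\label{e:approx}
\|N(B,f_k)-N(B,f)\|_2=O(r_k^{-\infty})\qquad\text{if $B$ has sides at most $r_{k+1}$.}
\end{equation}

We consider two choices of kernel and truncation level, the second only under Assumption~\ref{a:rv}:
\[ \text{(a)}\ \ q=q_k,\ M\ge M_0;\qquad\qquad\text{(b)}\ \ q=q'_k,\ M=w_k^d . \]
In both cases the spectral density of $g_M+e_k$ is at least $|\hat q|^2$. After enlarging the probability space we may therefore write
\begin{equation}\label{e:rep}
f_k=q*(W+Z)+f^\circ ,
\end{equation}
where $W$ is a white noise, $q*Z=v_M$, and $W,Z,f^\circ,e_{k-1}$ are independent. The smooth field $Z$ is obtained from $v_M$ by the Fourier multiplier $1/\hat q$, so the two generate the same $\sigma$-algebra. Its spectral density satisfies
\begin{equation}\label{e:rhoz}
\rho_Z\le C(\rho-M)_+\ \text{ in case (a)},\qquad\rho_Z\le Cw^{-\alpha}\rho\ \text{ in case (b)}.
\end{equation}
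In case (a) we extract $W$ from $g_{M_0}+e_k$, so that it does not depend on $M$. We write $\E_W$ for expectation over $W$ alone.

\subsection{The exploration inequality}
The closed cubes of the grid $w\Z^d$ are called \emph{cells}. Two cells are \emph{neighbours} if they intersect, so each cell is its own neighbour. For a set $\cC$, let $\cT(\cC)$ be the collection of cells that meet $\cC$, let $\cS(\cC)$ be the collection of their neighbours, and let $\cC^+$ be the union of the cells in $\cS(\cC)$. On any cell, $q*W$ depends only on the noise in the neighbouring cells.

Let $B$ be a box with sides at most $r$. A \emph{count in $B$} is the number $F$ of components of $\cE(f_k)\cap B$ that belong to some fixed measurable family of sets. The \emph{pieces} in a cell $Q$ are the components of $\cE(f_k)\cap B\cap Q$. For $Q\in\cS(B)$, let $m_Q$ be the number of counted components $\cC$ with $Q\in\cS(\cC)$. Let $n_Q\ge m_Q$ be one plus the total number of pieces in the neighbours of $Q$. Fix an integer $a\ge(1+4d)/\eps$, define
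\[ \theta_Q=(\log r)^{1/a}\,\E_W\big[m_Q^2\,n_Q^{4/a}\big]^{1/2}, \]
and let $\bar\theta$ be the average of $\theta_Q$ over $\cS(B)$. Since $\|n_Q\|_n\le C_nw^d$ for every $n$,
\begin{equation}\label{e:theta}
\|\theta_Q\|_n\le C_n(\log r)^{3d},\qquad\|\theta_Q\|_2\le C(\log r)^\eps\|m_Q\|_4 .
\end{equation}

\begin{lemma}[Exploration inequality]\label{l:expl}
For $Q\in\cS(B)$ let $Y_Q$ be a centred function of $W|_Q$, with $b_Q=\|Y_Q\|_{2a}<\infty$. Put $Y=\sum_QY_Q$ and $\cD=\sum_Q(\theta_Q+\bar\theta)b_Q^2$. Then
\[ \E_W[FY]^2\le C\,\cD\,\E_W[F],\qquad\big|\E_W\big[F(Y^2-\E[Y^2])\big]\big|\le C\,\cD . \]
\end{lemma}

\begin{proof}
We condition on everything except $W$, and write $Y_\cC=\sum_{Q\in\cS(\cC)}Y_Q$. Fix a collection of cells $\cT$. The components $\cC$ with $\cT(\cC)=\cT$ are exactly the components of $\cE(f_k)\cap B\cap\bigcup\cT$ that meet every cell of $\cT$ and no other cell. They are thus determined by the noise in the neighbours of $\cT$, and are independent of the remaining $Y_Q$. Summing over $\cT$ gives
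\[ \E_W[FY]=\E_W\sum_\cC Y_\cC,\qquad\E_W\big[F(Y^2-\E[Y^2])\big]=\E_W\sum_\cC Y_\cC^2-\sum_Q\E_W[m_Q]\,\E[Y_Q^2], \]
where $\cC$ runs over the counted components. The last sum is at most $\cD$. By the Cauchy--Schwarz inequality, both claims will follow from
\begin{equation}\label{e:key}
\E_W\sum_\cC Y_\cC^2\le C\,\cD .
\end{equation}

Let $\bar b^2$ be the average of the $b_Q^2$, which we may assume to be positive. Put $\tilde b_Q^2=b_Q^2+\bar b^2$, so that $\cD=\sum_Q\theta_Q\tilde b_Q^2$, and define
\[ J_\cC=Y_\cC^2\Big/\sum_{Q\in\cS(\cC)}\tilde b_Q^2 . \]
Order the pieces in each cell by their lexicographically smallest points. Let $J_{Q,i}=J_\cC$, where $\cC$ is the component containing the $i$-th piece in $Q$, and let $J_{Q,i}=0$ if there is no such piece. We claim that
\begin{equation}\label{e:J}
\E_W[J_{Q,i}^a]\le C\log r .
\end{equation}

To prove this we reveal the noise one cell at a time. Start with $\cT=\{Q\}$, reveal the neighbours of $Q$, and stop if $Q$ has fewer than $i$ pieces. Thereafter, consider the component of the $i$-th piece in $\cE(f_k)\cap B\cap\bigcup\cT$. If it meets a cell outside $\cT$, add the first such cell to $\cT$ and reveal its unrevealed neighbours. Otherwise stop. At the end the revealed cells are exactly those of $\cS(\cC)$.

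Each cell is chosen before its noise is seen. So the sum of the revealed $Y_{Q'}$ is a martingale, and the sum $V$ of the revealed $\tilde b_{Q'}^2$ is predictable. For $\lambda>0$, stop the martingale just before $V$ would exceed $\lambda$. By Rosenthal's inequality \cite[Theorem~2.12]{hh80}, its final value has $2a$-th moment at most $C\lambda^a$. The event that $V$ ends in $(\lambda/2,\lambda]$ therefore contributes at most $C$ to \eqref{e:J}. The final value of $V$ lies between $\bar b^2$ and $Cr^d\bar b^2$, so $O(\log r)$ dyadic values of $\lambda$ suffice. This proves \eqref{e:J}.

Finally let $J_Q^*=(\sum_{Q'}\sum_{i\ge1}i^{-2}J_{Q',i}^a)^{1/a}$, where $Q'$ runs over the neighbours of $Q$. By \eqref{e:J}, $\E_W[(J_Q^*)^2]^{1/2}\le C(\log r)^{1/a}$. If $Q\in\cS(\cC)$ then $J_\cC\le n_Q^{2/a}J_Q^*$, and so
\[ \sum_\cC Y_\cC^2=\sum_\cC J_\cC\sum_{Q\in\cS(\cC)}\tilde b_Q^2\le\sum_Q\tilde b_Q^2\,m_Q\,n_Q^{2/a}J_Q^* . \]
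Taking expectations and using the Cauchy--Schwarz inequality gives \eqref{e:key}.
\end{proof}

\subsection{Separation of large components}
The next lemma is a continuum analogue of the two-arm estimates of \cite{akn87,cer15}. As in Severo's uniqueness theorem \cite{sev24}, a non-negative shift takes the place of local surgery.

\begin{lemma}\label{l:sep}
Under Assumption~\ref{a:rv}, the number of components of $\cE(f_k)$ of diameter at least $r^{1/5}$ that meet a given cube of side $3w$ has $L^4$ norm at most $C(\log r)^{2d\eps}$.
\end{lemma}

\begin{proof}
Call a set \emph{large} if its diameter is at least $r^{1/5}$. Let $U$ be a cube of side $l=\lceil(\log r)^{1-\eps}\rceil$. Call $U$ \emph{bad} if it meets two large components of $\{f_k\ge\ell\}$, or two of $\{f_k\le\ell\}$.

If $U$ meets two large components of $\{f_k=\ell\}$, then $U$ is bad. For otherwise they would be joined both in $\{f_k\ge\ell\}$ and in $\{f_k\le\ell\}$. Since $\ell$ is almost surely a regular value, this would give a loop crossing a properly embedded hypersurface of $\R^d$ exactly once, which is impossible.

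The cube of side $3w$ is covered by $C(\log r)^{2d\eps}$ translates of $U$, and the number of components meeting $U$ has $L^8$ norm at most $Cl^d$. So it suffices to show that $\P[U\text{ is bad}]$ decays faster than every power of $\log r$.

By symmetry we need only consider $\{f_k\ge\ell\}$. Let $A=(\log r)^{\eps/4}$. The probability that $\min_Uf_k<\ell-A$ is at most $Cl^de^{-cA^2}$, which is small enough. Divide $U$ into unit cubes. For two of these, $U'$ and $U''$ (possibly equal), let $\mathcal A$ be the event that $\min_Uf_k\ge\ell-A$ and that $U'$ and $U''$ meet distinct large components of $\{f_k\ge\ell\}$. There are only $l^{2d}$ pairs, so it remains to prove that $\P[\mathcal A]\le r^{-c}$.

We use \eqref{e:rep} in case (a). Let $z$ be $CA$ times the indicator of the unit neighbourhood of the convex hull of $U'\cup U''$. We have $q_k\ge0$, and $q_k\ge c$ near $0$. Hence $h=q_k*z$ is non-negative, and for suitable $C$ it is at least $A$ on the convex hull. Moreover $\|z\|_{L^2}^2\le CA^2l=o(\log r)$.

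Let $B$ be a cube of side $s=r^{1/6}$, and let $F$ count the components of $\{f_k\ge\ell\}\cap B$ that meet $\partial B$. Then $\E[F]\le Cs^{d-1}$. For each cell $Q$ whose neighbours lie in the interior of $B$, translate $z,h,\mathcal A$ so that $U$ is centred in $Q$. Call the results $z_Q,h_Q,\mathcal A_Q$, and put
\[ Y_Q=\exp\big(W(z_Q)-\|z\|_{L^2}^2/2\big)-1 . \]
This is a centred function of $W|_Q$ with $b_Q\le r^{o(1)}$. For the other cells put $Y_Q=0$.

Since $h_Q$ is non-negative and vanishes on $\partial B$, adding it to $f_k$ cannot increase $F$. On $\mathcal A_Q$ it merges two components counted by $F$. By the Cameron--Martin formula, $\P[\mathcal A]\le-\E[FY_Q]$. Summing over $Q$, and applying Lemma~\ref{l:expl} for excursion sets together with \eqref{e:theta}, we get
\[ c(s/w)^d\,\P[\mathcal A]\le|\E[FY]|\le C\big(\E[\cD]\,\E[F]\big)^{1/2}\le s^{d-1/2}r^{o(1)} . \]
Thus $\P[\mathcal A]\le r^{-1/12+o(1)}$.
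\end{proof}

\subsection{A multiscale decomposition}
Let $\cP_k$ be the partition of $\Lambda$ into boxes by the grid $r_k\Z^d$, and define
\[ N_k=\sum_{B\in\cP_k}N(B,f_k),\qquad X_k=N_k-N_{k-1}. \]
By \eqref{e:approx}, $N=N_k+\sum_{j>k}X_j$ in $L^2$, and
\begin{equation}\label{e:top}
\|X_k\|_2=O(r_k^{-\infty})\qquad\text{if }R\le r_{k-1}.
\end{equation}

For a function $\Phi$ of $Z$, we write $\Phi'(h)$ and $\Phi''(h)$ for its first and second derivatives in the direction $h\in L^2_{\rm loc}$. Suppose that $G$ is a square-integrable functional of the restrictions of $f_k$ and $e_{k-1}$ to a box $B$, and let $\Phi=\E[G\,|\,Z]$. By \eqref{e:rep}, shifting $Z$ by $h$ has the same effect as shifting $W$ by $h_B=h\ind_{B^+}$. So $\Phi$ is smooth in every direction, and
\begin{equation}\label{e:cm}
\Phi'(h)=\E[G\,W(h_B)\,|\,Z],\qquad\Phi''(h)=\E\big[G\,(W(h_B)^2-\|h_B\|_{L^2}^2)\,\big|\,Z\big].
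\end{equation}
In particular
\begin{equation}\label{e:crude}
|\Phi'(h)|\le\E[G^2\,|\,Z]^{1/2}\|h_B\|_{L^2},\qquad|\Phi''(h)|\le2\,\E[G^2\,|\,Z]^{1/2}\|h_B\|_{L^2}^2 .
\end{equation}

\begin{lemma}[Derivative bounds]\label{l:der}
Let $R>r_{k-1}$ and $\Phi=\E[X_k\,|\,Z]$, in case (a) or (b). There exist a number $\gamma$ and a step function $\omega\ge0$ supported in $\Lambda^+$, both depending only on $Z$, such that for all $h$,
\[ |\Phi'(h)|\le\gamma\|h\|_{L^2},\qquad|\Phi''(h)|\le\int\omega h^2, \]
and
\[ \E[\gamma^2]\le Cr^{-1/3}R^d,\qquad\E\int\omega^2\le C(\log r)^{6d}R^d . \]
Under Assumption~\ref{a:rv}, the exponent $6d$ may be replaced by $\alpha$.
\end{lemma}

\begin{proof}
We have $X_k=\sum_{B\in\cP_k}(F_B+G_B)$, where
\[ F_B=N(B,f_k)-\sum_{B'}N(B',f_k),\qquad G_B=\sum_{B'}\big(N(B',f_k)-N(B',f_{k-1})\big), \]
and $B'$ runs over the boxes of $\cP_{k-1}$ inside $B$. By \eqref{e:approx}, $\|G_B\|_2=O(r^{-\infty})$.

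Call the hyperplanes of the grid of mesh $r_{k-1}=r^{1/2}$ \emph{walls}. Then $F_B$ is a count in $B$: it counts the components that avoid $\partial B$ and meet a wall. Covering the walls by unit cubes gives
\begin{equation}\label{e:walls}
\sum_B\|F_B\|_2\le Cr^{-1/2}R^d .
\end{equation}
Apply Lemma~\ref{l:expl} to $F_B$ with $Y_Q=W(h\ind_Q)$, for which $b_Q=C\|h\ind_Q\|_{L^2}$. Let $\omega_B$ be equal to $\E[\theta_Q+\bar\theta\,|\,Z]$ on each $Q\in\cS(B)$, and to zero elsewhere. The sets $B^+$ have bounded overlap. So by \eqref{e:cm}, \eqref{e:crude} and the Cauchy--Schwarz inequality, the derivative bounds hold with
\[ \gamma^2=C\sum_B\Big(\E[F_B\,|\,Z]\sup\omega_B+\E[G_B^2\,|\,Z]\Big),\qquad\omega=C\sum_B\Big(\omega_B+\E[G_B^2\,|\,Z]^{1/2}\ind_{B^+}\Big). \]

The terms involving $G_B$ are negligible. Since $\cS(B)$ has at most $Cr^d$ cells, \eqref{e:theta} with $n$ large gives $\|\sup\omega_B\|_2\le Cr^{1/6}$. Together with \eqref{e:walls} this bounds $\E[\gamma^2]$. By Jensen's inequality, $\E\int\omega_B^2\le4w^d\sum_Q\E[\theta_Q^2]$, so \eqref{e:theta} also gives the general bound on $\omega$.

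Now let Assumption~\ref{a:rv} hold. The cells within distance $r^{1/4}$ of a wall contribute at most $Cr^{-1/4}(\log r)^{6d}R^d$ to $\E\int\omega^2$. For any other cell $Q$, the components counted by $m_Q$ have diameter at least $r^{1/5}$. Lemma~\ref{l:sep} and \eqref{e:theta} then give $\E[\theta_Q^2]\le C(\log r)^{6d\eps}=C(\log r)^\alpha$.
\end{proof}

We pass from such bounds to Hilbert--Schmidt norms as follows. If two quadratic forms on a Hilbert space satisfy $|\mathcal Q|\le\mathcal Q'$ and $\mathcal Q'$ is trace class, then $\|\mathcal Q\|_{\rm HS}\le\|\mathcal Q'\|_{\rm HS}$. This is seen by evaluating both on an eigenbasis of $\mathcal Q$. If $K_Z$ is the kernel of $Z$, then the form $h\mapsto\int\omega h^2$ on $H_Z$ is trace class, and its squared Hilbert--Schmidt norm is
\begin{equation}\label{e:hs}
\iint K_Z(x-y)^2\omega(x)\omega(y)\,dx\,dy=\iint|\hat\omega(\xi+\xi')|^2\rho_Z(\xi)\rho_Z(\xi')\,d\xi\,d\xi' .
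\end{equation}
This expression is monotone in $\rho_Z$. Suppose now that $|\Phi''(h)|\le\int\omega h^2$ for all $h$, with $\omega$ supported in a cube of side $CR$. Then \eqref{e:poinc} and Young's inequality give
\begin{equation}\label{e:hs1}
\|\Pii\Phi\|_2^2\le C\int\rho_Z^2\cdot\E\int\omega^2 .
\end{equation}
Under Assumption~\ref{a:rv} we have $\int_{|x|\le CR}K^2\le C'R^{-d}V_R$, and so also
\begin{equation}\label{e:hs2}
\|\Pii\Phi\|_2^2\le C\lambda^2R^{-d}V_R\,\E\int\omega^2\qquad\text{if }\rho_Z\le\lambda\rho .
\end{equation}

\subsection{The non-linear part}

\begin{proof}[Proof of Proposition~\ref{p:quad}]
We treat the two statements together. In both, $V_R\ge cR^d$. In the first, $V_R\le CR^d$, and by the Hausdorff--Young inequality $\rho\in L^{2+\eta}$ for some $\eta>0$.

\smallskip\noindent\emph{Step 1: large scales.} We claim that there is a summable sequence $(\delta_k)$ such that
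\begin{equation}\label{e:sum}
\big\|\Pii\E[X_k\,|\,v_M]\big\|_2\le\delta_kV_R^{1/2}\qquad\text{for all }M\ge M_0,\ R\ge1,\ k>k_0.
\end{equation}
Conditional expectation is a contraction commuting with $\Pii$, so we may take $M=M_0$. By \eqref{e:top} we may also assume that $R>r_{k-1}$. Put $M_k=r^{1/6}$ for statement (1) and $M_k=w^d$ for statement (2).

First use case (a) with $M=M_0$. The part of $Z$ that corresponds to $v_{M_0}-v_{M_k}$ has spectral density at most $CM_k$. The unit vectors of its Cameron--Martin space therefore have squared $L^2$ norm at most $CM_k$. Applying the first inequality of \eqref{e:poinc} conditionally on $v_{M_k}$, we obtain from Lemma~\ref{l:der} that
\[ \big\|\E[X_k\,|\,v_{M_0}]-\E[X_k\,|\,v_{M_k}]\big\|_2^2\le CM_kr^{-1/3}R^d . \]
Next apply Lemma~\ref{l:der} and \eqref{e:rhoz} with $M=M_k$. For statement (1) we use case (a) and \eqref{e:hs1}, and for statement (2) we use case (b) and \eqref{e:hs2}. This gives
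\[ \big\|\Pii\E[X_k\,|\,v_{M_k}]\big\|_2^2\le\begin{cases}CM_k^{-\eta}(\log r)^{6d}R^d&\text{for (1)},\\ Cw^{-2\alpha}(\log r)^\alpha V_R&\text{for (2)}.\end{cases} \]
Since $\log r_k=2^k\log2$, all these bounds decay at least geometrically in $k$. This proves \eqref{e:sum}.

\smallskip\noindent\emph{Step 2: regularity of $\mu$.} Suppose that Assumption~\ref{a:rv} holds, and let $\mu_k(\ell)=r_k^{-d}\E[N(\Lambda_{r_k},f_k)]$. By \eqref{e:approx}, $\mu_k\to\mu$ pointwise. Shifting $Z$ by the constant $1/\hat q(0)$ raises $f_k$ and $f_{k-1}$ by $1$, so the Cameron--Martin formula shows that $\mu_k$ is smooth. For $R=r_k$ we have $\E[X_k]=R^d(\mu_k-\mu_{k-1})$. Lemma~\ref{l:der} in case (b), with this constant direction, yields
\begin{equation}\label{e:mu}
|\mu_k''(\ell)-\mu_{k-1}''(\ell)|\le Cw^{-\alpha}R^{-d}\,\E\int\omega\le C(\log r_k)^{-\alpha/2},
\end{equation}
locally uniformly in $\ell$. Hence $\mu\in C^2(\R)$, and $\mu_k\to\mu$ in $C^2_{\rm loc}$.

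\smallskip\noindent\emph{Step 3: a fixed scale.} Fix $k$, let $R\ge r_k$, and use case (a). For statement (1), apply \eqref{e:crude} to each $N(B,f_k)$, $B\in\cP_k$. Then \eqref{e:hs1} gives
\[ \big\|\Pii\E[N_k\,|\,v_M]\big\|_2^2\le C_kR^d\int_{\{\rho>M\}}\rho^2 . \]
Letting $M\to\infty$ and then $k\to\infty$, and using \eqref{e:sum}, proves statement (1).

For statement (2), put
\[ \tilde N_B=N(B,f_k)-\frac{\mu_k''(\ell)}2\int_Bf_k^2,\qquad\Phi_B=\E[\tilde N_B\,|\,v_M],\qquad\Phi=\sum_{B\in\cP_k}\Phi_B . \]
By \eqref{e:cm} and Bessel's inequality, $\Phi_B''$ is a Hilbert--Schmidt form on $L^2(B^+)$ of norm at most $2\,\E[\tilde N_B^2\,|\,v_M]^{1/2}$. It is a reverse martingale in $M$, so it converges in mean square to its expectation $\mathcal Q_B$.

Suppose that $B$ is a full cube of side $r_k$. By stationarity the rate of this convergence does not depend on $B$. By the definition of $\mu_k$, the form $\mathcal Q_B$ vanishes at constant functions. Subtracting from $h$ its average over $B^+$ and using the Poincar\'e--Wirtinger inequality, we get
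\[ |\mathcal Q_B(h)|\le C_k\|h\|_{L^2(B^+)}\|\nabla h\|_{L^2(B^+)} . \]
For the $O(R^{d-1})$ boxes that are not full cubes we use \eqref{e:crude}.

Let $\delta=\delta(M)$ be the radius of the smallest ball about $0$ containing $\{\rho\ge M\}$, so that $\delta\to0$ as $M\to\infty$. Summing over $B$ gives
\[ |\Phi''(h)|\le\int\omega h^2+C_k\int_{\Lambda^+}\big(\delta h^2+\delta^{-1}|\nabla h|^2\big),\qquad\lim_{M\to\infty}\limsup_{R\to\infty}R^{-d}\,\E\int\omega^2=0 . \]
Formula \eqref{e:hs} applies to the form $\int_{\Lambda^+}(\partial_ih)^2$ with $\rho_Z$ replaced by $\xi_i^2\rho_Z\le C\delta^2\rho$. So the second integral above is a form on $H_Z$ of Hilbert--Schmidt norm at most $C_k\delta V_R^{1/2}$. As in \eqref{e:hs2}, we conclude that
\[ \lim_{M\to\infty}\limsup_{R\to\infty}V_R^{-1}\|\Pii\Phi\|_2^2=0 . \]
Finally, up to an additive constant,
\[ \E[N\,|\,v_M]-\frac{\mu''(\ell)}2\int_\Lambda v_M^2=\Phi+\frac{\mu_k''(\ell)-\mu''(\ell)}2\int_\Lambda v_M^2+\sum_{j>k}\E[X_j\,|\,v_M], \]
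and $\Var[\int_\Lambda v_M^2]\le2V_R$. By Steps 1 and 2, letting $k\to\infty$ proves statement (2).
\end{proof}

\subsection{The linear part}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
Take $M=M_0$ and $t=0$ in Section~\ref{ss:cond}, and define
\[ \bar\nu_R=\E[\nu_0],\qquad\bar I=\E[I_0(0)],\qquad\lambda_R=\bar\nu_R-\bar I\ind_\Lambda dx . \]
By \eqref{e:istar}, $|\lambda_R|$ has bounded mass on unit cubes, and by Lemma~\ref{l:int}, $[\lambda_R]^2=o(R^d)$. For $h\in H_v$, Lemma~\ref{l:russo} and the Cameron--Martin formula give $\E[NS(h)]=\int h\,d\bar\nu_R$. This means that $\Pi_1\E[N\,|\,v]=\int v\,d\bar\nu_R$. Both $N-\E[N\,|\,v]$ and $\int_\Lambda g$ have variance $O(R^d)$. It therefore suffices to show that
\begin{equation}\label{e:goal}
\bar I=-\mu'(\ell)\qquad\text{and}\qquad\int|\hat\lambda_R|^2\rho\le CR^d+R^{2d-\beta-1+o(1)} .
\end{equation}

Let $\phi$ be an even real Schwartz function such that $\hat\phi$ equals $1$ near $0$ and is supported in $\{\rho>M_0+1\}$. If $h\in L^2$ has spectrum in the support of $\hat\phi$, then $\|h\|_{H_v}\le C\|h\|_{L^2}$, and $h=q_k*z$ with $\|z\|_{L^2}\le C\|h\|_{L^2}$. Shifting $v$ by $h$ and shifting $W$ by $z$ have the same effect on $f_k$. So for $R\le r_k$, \eqref{e:approx} gives
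\begin{equation}\label{e:swap}
\int h\,d\bar\nu_R=\E[N(\Lambda,f_k)W(z)]+O(r_k^{-\infty})\|h\|_{L^2} .
\end{equation}
Take $R=r_k$ and $z=\phi*\ind_{[-R,2R]^d}/\hat q_k(0)$. Up to errors $O(R^{-\infty})$, we have $z=1/\hat q_k(0)$ on $\Lambda^+$ and $h=1$ on $\Lambda$. Then \eqref{e:swap} reads $\bar\nu_R(\Lambda)=-\mu_k'(\ell)R^d+o(1)$. Since $\bar\nu_R(\Lambda)=\bar IR^d+o(R^d)$, the first claim in \eqref{e:goal} follows.

For the second claim, put $b(R)=R^{-d/2}\|\phi*\lambda_R\|_{L^2}$, which tends to zero by \eqref{e:cube}. Cut $\Lambda_{2R}$ into $2^d$ translates $B_i$ of $\Lambda$, and let $\lambda^{(i)}$ be the corresponding translates of $\lambda_R$. Let $k$ be minimal with $r_k\ge2R$. Then $N(\Lambda_{2R},f_k)-\sum_iN(B_i,f_k)$ is a count in $\Lambda_{2R}$ with mean $O(R^{d-1})$. Applying \eqref{e:swap}, Lemma~\ref{l:expl} and \eqref{e:theta} to $h=\phi*h_0$, for arbitrary $h_0\in L^2$, gives
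\[ \Big\|\phi*\Big(\lambda_{2R}-\sum_i\lambda^{(i)}\Big)\Big\|_{L^2}^2\le R^{d-1+o(1)} . \]
For $i\ne j$, the inner product of $\phi*\lambda^{(i)}$ and $\phi*\lambda^{(j)}$ is $O(R^{d-1})$, because $\phi$ decays rapidly. Hence $b(R)\le b(2R)+R^{-1/2+o(1)}$. Iterating and using $b(2^nR)\to0$, we find $b(R)\le R^{-1/2+o(1)}$.

The function $\phi*\lambda_R$ has $L^1$ norm $O(1)$ outside $[-R,2R]^d$, and $\int_{|x|\le CR}|K|=R^{d-\beta+o(1)}$. By Young's inequality,
\[ \int|\hat\lambda_R|^2\hat\phi^2\rho\le R^{d-\beta+o(1)}R^db(R)^2+C\le R^{2d-\beta-1+o(1)} . \]
The remaining integral $\int|\hat\lambda_R|^2(1-\hat\phi^2)\rho$ is $O(R^d)$ by \eqref{e:cube}.
\end{proof}

\subsection{A non-Gaussian example}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\star={\rm LS}$, and let $f$ and $u$ be independent Cauchy fields of index $\beta$. The field in the statement is $f+Au(\cdot/T)$, and it satisfies Assumption~\ref{a:rv}. We keep the notation $\mu,\mu_k,f_k$ for the objects attached to $f$, and write $\mu^T,\mu_k^T$ for the densities obtained after adding $Au(\cdot/T)$ to $f$ and $f_k$.

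Let $\pi_A$ be the centred Gaussian density with variance $A^2$. The function $\mu$ is positive, as seen in the proof of Theorem~\ref{t:lb}. It is integrable, because $\mu(\ell)\le C\,\P[\max_{\Lambda_1}|f|\ge|\ell|]^{1/2}$ by Lemma~\ref{l:mom}. As $A\to\infty$, $A^3\pi_A''$ converges boundedly to $-(2\pi)^{-1/2}$. We may therefore fix $A$ such that $\int\mu\,\pi_A''<0$. It remains to show that $(\mu^T)''(0)\to\int\mu\,\pi_A''$ as $T\to\infty$.

Absorb $Au(\cdot/T)$ into the field $f^\circ$ in \eqref{e:rep}. The proof of \eqref{e:mu} involves $f^\circ$ only through Lemma~\ref{l:mom} and the Gaussian tail bound in Lemma~\ref{l:sep}, and both are uniform in $T\ge1$. Hence $(\mu_k^T)''(0)\to(\mu^T)''(0)$ as $k\to\infty$, uniformly in $T\ge1$.

For fixed $k$, (T1) shows that $N(\Lambda_{r_k},f_k+Au(\cdot/T))$ converges almost surely to $N(\Lambda_{r_k},f_k+Au(0))$ as $T\to\infty$. By Lemma~\ref{l:mom} it also converges in $L^2$. Formula \eqref{e:cm} with a constant direction then gives
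\[ (\mu_k^T)''(0)\to(\mu_k*\pi_A)''(0)=\int\mu_k\,\pi_A'' . \]
The $\mu_k$ are uniformly bounded and converge pointwise to $\mu$, so the last integral tends to $\int\mu\,\pi_A''$. Thus $(\mu^T)''(0)<0$ for large $T$, and Corollary~\ref{c:rv}(2) gives the non-Gaussian limit. Finally, for any $p>2$ we can choose $\beta\in(d/p,d/2)$, and then $K\in L^p$.
\end{proof}

\appendix
\section{Moments and stability of the component count}

The proof of the following lemma uses the stability and polynomial approximation ideas of \cite{ns16}.

\begin{lemma}\label{l:mom}
Let $\zeta$ be a centred stationary Gaussian field with finite spectral moments of all orders, such that $(\zeta(0),\nabla\zeta(0))$ is non-degenerate.
\begin{enumerate}
\item For every $n$ and every box $U$ with sides at most $1$, the number of components of $\cE(\zeta)\cap U$ has $L^n$ norm at most $C_n$.
\item Let $\zeta'$ be another such field, jointly stationary with $\zeta$, and put $\eta=\E\|\zeta-\zeta'\|_{C^1(\Lambda_1)}$. If $r\ge1$ and $B$ has sides at most $r$, then $\|N(B,\zeta)-N(B,\zeta')\|_2\le Cr^{2d}\eta^{1/12}$.
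\end{enumerate}
The constants do not depend on $\ell$. They depend on the fields only through upper bounds on finitely many spectral moments and a lower bound on the covariance of the value and gradient at a point.
\end{lemma}

\begin{proof}
For a box $B$ with sides at most $r$, let $\tau_B$ be the minimum of $\max\{|\zeta(x)-\ell|,|\nabla_F\zeta(x)|\}$ over all strata $F$ and all $x\in\overline F$. We claim that
\begin{equation}\label{e:tau}
\P[\tau_B\le t]\le Cr^dt^{1/2}\qquad\text{for }t>0 .
\end{equation}
It suffices to consider $t\le1$ and a part of a $j$-dimensional face of diameter at most $1$. Outside an event of probability $Ct^{1/2}$, the $C^2$ norm of $\zeta$ there is at most $\lambda=t^{-1/(2d)}$. A point where the above maximum is at most $t$ then yields a point of a $(t/\lambda)$-net where it is at most $Ct$. The net has at most $C(\lambda/t)^j$ points, and each has this property with probability at most $Ct^{j+1}$. This proves \eqref{e:tau}.

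By (T1), a function within $C^1$ distance less than $\tau_B$ of $\zeta$ has the same numbers of components in $B$. By Jackson's theorem, for any $m$ there is a polynomial within distance less than $\tau_U$ of $\zeta$ on $U$ whose degree is at most
\[ D=C_m\big(1+\|\zeta\|_{C^{m+1}(U')}/\tau_U\big)^{1/m}, \]
where $U'$ is the concentric cube of side $2$. Its excursion and level sets in $U$ have at most $CD^d$ components \cite{mil64}. Taking $m$ large and using \eqref{e:tau} gives the first statement.

For the second, the two counts differ with probability at most
\[ \P[\tau_B\le t]+\P\big[\|\zeta-\zeta'\|_{C^1(B)}\ge t\big]\le Cr^d(t^{1/2}+\eta/t). \]
Both counts have $L^4$ norm at most $Cr^d$. Taking $t=\eta^{2/3}$ and applying H\"older's inequality completes the proof.
\end{proof}

\end{document}
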